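# Global solutions of the nonlocal quantum drift-diffusion equation and its derivation from the quantum Liouville–BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond, Méhats and Ringhofer obtained the nonlocal quantum drift-diffusion equation as a formal diffusive limit of the quantum Liouville–BGK equation. We justify this limit on the torus, globally in time and for all data of finite free energy, vacuum included. We treat the Poisson coupling in dimensions $d\le3$ and bounded positive definite interactions in every dimension. In the same generality we construct global solutions of both equations. The drift-diffusion solutions converge to equilibrium at an explicit exponential rate. For $d\le 3$ we also prove weak–strong uniqueness and eventual regularity.

## 1. Introduction

### 1.1 The equations

Let $\Omega=\mathbb R^d/\mathbb Z^d$ and $\mathfrak h=L^2(\Omega)$. We identify a Hilbert–Schmidt operator $\Psi$ with its kernel, viewed as a function $x\mapsto\Psi(x,\cdot)\in\mathfrak h$. Derivatives and Sobolev norms refer to $x$. The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product in $y$, so they produce functions of $x$. The symbol $\|\cdot\|$ is the $L^2$ norm in all variables.

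A *state* is an operator $\varrho\ge0$ of trace one such that $\Psi=\sqrt\varrho\in H^1$. Its kinetic energy, density and current are
$$K(\varrho)=\|\nabla\Psi\|^2,\qquad n_\varrho=|\Psi|^2,\qquad j_\varrho=\operatorname{Im}\langle\Psi,\nabla\Psi\rangle .$$
Any $\Psi$ with $\Psi\Psi^*=\varrho$ gives the same values. The densities of states form the set
$$\mathcal N=\Big\{n\ge0:\int n=1,\ \sqrt n\in H^1\Big\}.$$
"Bounded in $\mathcal N$" means that $\sqrt n$ is bounded in $H^1$.

The potential is $V[n]=V_0+Wn$. We assume throughout:

> $V_0\in L^\infty$ is real. The operator $W:L^r\to L^\infty$ is bounded, real, symmetric and nonnegative as a quadratic form, where $r=2$ if $d\le3$ and $r=1$ if $d\ge4$.

This includes the periodic Poisson potential for $d\le3$ and the one-dimensional Dirichlet–Poisson potential of [P]. Other values of the total mass are obtained by rescaling $W$. Put
$$F_0(\varrho)=K(\varrho)+\operatorname{Tr}\varrho\log\varrho,\qquad U(n)=\int V_0n+\tfrac12\int nWn,\qquad F(\varrho)=F_0(\varrho)+U(n_\varrho).$$

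The *quantum Maxwellian* $M[n]$ is the unique minimizer of $F$ among states of density $n$. We write
$$\mathcal F[n]=F(M[n]),\qquad \Gamma(\varrho)=F(\varrho)-\mathcal F[n_\varrho]\ge0,$$
and denote by $n_\infty$ the unique minimizer of $\mathcal F$. The two equations are
$$2\varepsilon\,\partial_t\varrho+i\big[-\Delta+V[n_\varrho],\varrho\big]=\frac1\varepsilon\big(M[n_\varrho]-\varrho\big),\tag{BGK}$$
$$\partial_tn+\nabla\cdot(n\nabla B)=0,\qquad M[n]=\exp(\Delta-V[n]-B).\tag{QDD}$$
The factor 2 only fixes the unit of time. In the notation of [P], $B=A-V$.

### 1.2 Previous results

The limit from (BGK) to (QDD) was derived formally in [DMR], and a time-discrete version of (QDD) was solved in [GM]. The Maxwellian was constructed and characterized in [MP1, DP1]. The best results I know for the evolution equations are all one-dimensional and require a positive lower bound on the density.

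* Méhats and Pinaud [MP2] solved (BGK) for a class of data that guarantees such a bound. They list the rigorous diffusion limit as an open problem.
* Pinaud [P] proved existence and exponential convergence for (QDD) with data close to equilibrium. He left uniqueness, large data and higher dimensions open.
* Matthes and Rott [MR] obtained solutions of (QDD) away from equilibrium, on time intervals on which the density stays positive.

In 2025, Duboscq and Pinaud [DP2] described a general theory for the two equations as elusive. The *local* fourth-order equation that is also called quantum drift-diffusion is much better understood [GST, JM, MSS], but those results do not cover the closure relation in (QDD).

### 1.3 New results

Let $H^1(n)$ be the set of $B\in L^2(n\,dx)$ for which there are smooth $\zeta_k\to B$ in $L^2(n\,dx)$ whose gradients converge in $L^2(n\,dx)$. The limit $\nabla B$ is determined by $n\nabla B=\nabla(nB)-B\nabla n$.

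**Definition.** A density $n\in\mathcal N$ has the *chemical potential* $B\in H^1(n)$ if
$$M[n]=\sum_p e^{-\lambda_p}|\phi_p\rangle\langle\phi_p|,\qquad \phi_p\in H^2(\Omega),\qquad(-\Delta+V[n]+B)\phi_p=\lambda_p\phi_p,$$
where $(\phi_p)$ is an orthonormal basis of $L^2(\{n>0\})$. We then set $D(n)=\int n|\nabla B|^2$. Otherwise we set $D(n)=\infty$.

This is the original closure relation, with the vacuum acting as an infinite barrier.

A *weak solution* of (QDD) on $[0,t_*)$, $t_*\le\infty$, is a curve $n\in C([0,t_*);L^1)$ that is bounded in $\mathcal N$, has $\int_0^{t_*}D(n)\,dt<\infty$, and solves the continuity equation in distributions. It is *strong* if also $\inf n>0$ and $D(n)\in L^\infty(0,t_*)$.

A *solution of* (BGK) is a trace-norm continuous curve of states whose matrix elements between smooth functions satisfy the equation, and which obeys the H-theorem
$$F(\varrho(t))+\frac1{2\varepsilon^2}\int_0^t\Gamma(\varrho(s))\,ds\le F(\varrho(0)),\qquad t\ge0.\tag{1}$$

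**Theorem A (diffusive limit).**

1. For every $\varepsilon>0$ and every initial state, (BGK) has a global solution.
2. Let $\varrho_\varepsilon$ be any global solutions with $F(\varrho_\varepsilon(0))$ bounded and $n_{\varrho_\varepsilon(0)}\to n_0$ in $L^1$. Every sequence $\varepsilon\to0$ has a subsequence along which
$$n_{\varrho_\varepsilon}\to n\ \text{ in }C_{\rm loc}([0,\infty);L^1),\qquad \varepsilon^{-1}j_{\varrho_\varepsilon}\rightharpoonup n\nabla B\ \text{ in }L^1_{\rm loc},$$
and $\varrho_\varepsilon(t)\to M[n(t)]$ in trace norm for a.e. $t$. The limit $n$ is a global weak solution of (QDD) with $n(0)=n_0$.

**Theorem B (large data and exponential convergence).** For every $n_0\in\mathcal N$, (QDD) has a global weak solution such that
$$\mathcal F[n(t)]+\int_s^tD(n)\le\mathcal F[n(s)]$$
for $s=0$ and a.e. $s>0$, and all $t\ge s$. It satisfies
$$\mathcal F[n(t)]-\mathcal F[n_\infty]\le e^{-\mu t}\big(\mathcal F[n_0]-\mathcal F[n_\infty]\big),\qquad \mu=3\exp\Big(-\sup_{\mathcal F[m]\le\mathcal F[n_0]}\operatorname{osc}V[m]\Big)>0 .$$

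**Theorem C (uniqueness and regularity).** Let $d\le3$.

1. A strong solution coincides, on its interval of existence, with every weak solution having the same initial value. For $d=1$ the same holds for any weak solution with $\inf n>0$.
2. If $\inf n_0>0$ and $D(n_0)<\infty$, a strong solution exists for a positive time. It is global if $D(n_0)$ and $\mathcal F[n_0]-\mathcal F[n_\infty]$ are small.
3. Every global weak solution is strong after a finite time, and $\mathcal F[n(t)]\to\mathcal F[n_\infty]$ exponentially.

In particular, the solutions of [P] are unique, and the whole family in Theorem A converges as long as a strong solution exists. I do not prove that positive data stay positive, nor uniqueness in the presence of vacuum.

Three observations drive the proofs.

* The kinetic energy of a nearly Maxwellian state is compact once $\|\nabla\sqrt n\|^2$ is subtracted (§3).
* This partial compactness identifies the limiting current, so no convergence of the pressure tensor is needed (§3).
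* The kernel of $\sqrt{M[n]}$ is pointwise nonnegative. This gives an $H^2$ estimate that needs no lower bound on $n$ (§4).

## 2. Preliminaries

For $n\in\mathcal N$ we always write
$$u=\sqrt n,\quad O=\{n>0\},\quad H=-\Delta+V[n],\quad M=M[n],\quad\psi=\sqrt M,\quad f=-\psi\log M.$$
Quotients by $u$ or $n$ are zero outside $O$. We often use that the gradient of a Sobolev function vanishes a.e. on its zero set.

### 2.1 Standard facts

**Compactness.** The set $\{K\le E\}$ is compact in trace norm. Trace-norm convergence of states is equivalent to $L^2$ convergence of their square roots. On this set, the decreasing eigenvalues satisfy $\sum p^{2/d}\rho_p\le C$, so $\rho_p\le Cp^{-1-2/d}$. Hence $\operatorname{Tr}\varrho\log\varrho$ is continuous there, and $\operatorname{Tr}\varrho\log^2\varrho$ is bounded.

Bounded subsets of $\mathcal N$ are relatively compact in $L^r$. On them, $U$ and $n\mapsto V[n]\in L^\infty$ are therefore continuous for the $L^1$ topology.

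**Relative entropy.** The relative entropy $S$ is jointly lower semicontinuous and decreases under channels [OP]. It satisfies $S(\varrho|\sigma)\ge\|\sqrt\varrho-\sqrt\sigma\|^2$, and it is finite only if $\ker\sigma\subset\ker\varrho$. For $A\in L^\infty$, or $A\in L^2$ when $d\le3$, let $Z_A=\operatorname{Tr}e^{\Delta-A}$ and $G_A=e^{\Delta-A}/Z_A$. Then
$$0\le S(\varrho|G_A)=F_0(\varrho)+\int An_\varrho+\log Z_A.\tag{2}$$

The same inequality for $\Delta/2$ gives $F\ge F_0\ge K/2-C$. Compactness and strict convexity now give all the minimizers used in this paper. Also $\|\nabla u\|^2\le K(M)$ and $F_0(M)\le\|\nabla u\|^2$. So boundedness in $\mathcal N$ is equivalent to boundedness of $\mathcal F$, or of $K(M)$, and it implies that $\|f\|$ is bounded.

**Feynman–Kac formula** [S]. Let $\nu$ be the Brownian loop measure on $\Omega$ with generator $\Delta$ and duration one. For $A\in L^\infty$, put $\nu_A=e^{-\int_0^1A(\gamma_s)ds}\nu$. Then
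$$\int\varphi(\gamma_s)\,d\nu_A=Z_A\int\varphi\,n_{G_A}\qquad\text{for every }s.\tag{3}$$
The kernel of $\sqrt{G_A}$ is positive, and $\inf n_{G_A}>0$. For smooth real vector fields $\alpha$, the diamagnetic inequality states that $\operatorname{Tr}e^{-(-i\nabla-\alpha)^2-A}\le Z_A$.

The map $A\mapsto n_{G_A}$ is smooth on $L^\infty$. Its derivative $-\mathsf C_A$ is symmetric and annihilates constants. If $G_A\phi_p=e^{-\lambda_p}\phi_p$ in a real orthonormal basis, Duhamel's formula gives
$$\int a\,\mathsf C_Aa=\sum_{p,q}\omega(\lambda_p,\lambda_q)\Big(\int a\phi_p\phi_q\Big)^2-\Big(\int a\,n_{G_A}\Big)^2,\tag{4}$$
where
$$\omega(\lambda,\lambda')=\frac{e^{-\lambda'}-e^{-\lambda}}{\lambda-\lambda'}\asymp\frac{e^{-\min(\lambda,\lambda')}}{1+|\lambda-\lambda'|}.$$
Subtracting $\int a\,n_{G_A}$ from $a$ shows that (4) is positive unless $a$ is constant.

### 2.2 Approximation of Maxwellians

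For $B\in L^\infty$, let $\varrho^B$ minimize $F(\varrho)+\int Bn_\varrho$. Let $n^B$ be its density and $\Lambda(B)$ the minimum value. By convexity and (2), $\varrho^B$ is characterized by
$$\varrho^B=G_A,\qquad A=V[n^B]+B.$$
In particular $\varrho^B=M[n^B]$.

The operator $W\mathsf C_A$ is compact on $L^\infty$, because $A\mapsto n_{G_A}\in L^r$ is a compact map. If $a+W\mathsf C_Aa=0$, pairing with $\mathsf C_Aa$ shows that $a$ is constant, and then that $a=0$. By the implicit function theorem, $A$ and $n^B$ depend smoothly on $B$. Moreover $\Lambda'(B)=n^B$, and along any smooth curve $B(t)$,
$$\dot n=-\mathsf C_A\dot A,\qquad-\int\dot n\dot B=\int\dot A\,\mathsf C_A\dot A+\int\dot nW\dot n.\tag{5}$$
The last quantity is positive unless $\dot B$ is constant.

Let $\mathcal T_N$ be the space of real trigonometric polynomials of degree at most $N$ and mean zero. Let $P_N$ be the orthogonal projection onto it.

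**Lemma 1.** The sets $\{B\in\mathcal T_N:\mathcal F[n^B]\le E\}$ are bounded. For every $n\in\mathcal N$ there are $B_N\in\mathcal T_N$ with
$$P_Nn^{B_N}=P_Nn,\qquad \mathcal F[n^{B_N}]\le\mathcal F[n].$$
Moreover $\varrho^{B_N}\to M[n]$ in trace norm, and $\mathcal F[n^{B_N}]\to\mathcal F[n]$.

*Proof.* Suppose $\|B_k\|\to\infty$ in such a set. Along a subsequence, $B_k/\|B_k\|\to B\ne0$ and $n^{B_k}\to m\in\mathcal N$. Minimality gives $\int Bm\le\int Bm'$ for all $m'\in\mathcal N$. So $m$ is concentrated where $B$ is minimal. This is a null set, a contradiction.

Next, maximize $\Lambda(B)-\int Bn-\delta\|B\|^2$ over $\mathcal T_N$. At the maximum, $P_N(n^B-n)=2\delta B$, and so
$$\mathcal F[n^B]\le\mathcal F[n]+\int B(n-n^B)\le\mathcal F[n].$$
By the first claim we may let $\delta\to0$ and obtain $B_N$. Every limit point of $\varrho^{B_N}$ has density $n$ and free energy at most $\mathcal F[n]$, so it equals $M[n]$. Lower semicontinuity gives the convergence of the energies. ∎

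**Lemma 2.** Every state $\varrho$ of density $n$ satisfies
$$\|\sqrt\varrho-\psi\|^2\le S(\varrho|M)\le\Gamma(\varrho),\qquad\int\frac{|j_\varrho|^2}{n}\le\Gamma(\varrho).\tag{6}$$
The kernel $\psi$ is nonnegative. The real eigenfunctions $\phi_p$ of $M$ with eigenvalues $e^{-\lambda_p}>0$ form an orthonormal basis of $L^2(O)$, and
$$\nabla\cdot(\phi_p\nabla\phi_q-\phi_q\nabla\phi_p)=(\lambda_p-\lambda_q)\phi_p\phi_q.\tag{7}$$

*Proof.* Let $\varrho_N=\varrho^{B_N}$, with density $n_N$ and square root $\psi_N$. By (2) and Lemma 1,
$$S(\varrho|\varrho_N)=F_0(\varrho)-F_0(\varrho_N)+\int V[n_N](n-n_N)\longrightarrow\Gamma(\varrho).$$
Lower semicontinuity gives the first part of (6). The magnetic version of (2) and the diamagnetic inequality give
$$S(\varrho|\varrho_N)\ge\int\big(2\alpha\cdot j_\varrho-|\alpha|^2n\big).$$
Let $N\to\infty$ and optimize over $\alpha$ to get the second part.

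Since $\psi_N\to\psi$ in $L^2$, we have $\psi\ge0$. Now apply (6) to $e^{i\varphi}Me^{-i\varphi}$ with $\varphi$ smooth and real. It shows that $\overline{\operatorname{ran}M}$ is invariant under every $e^{i\varphi}$. This space is therefore $L^2$ of a measurable set, and that set must be $O$.

Finally, $(-\Delta+A_N)\psi_N=f_N:=-\psi_N\log\varrho_N$ for some bounded function $A_N$. The functions $g_p=\psi_N\phi_p$ therefore satisfy
$$\nabla\cdot(g_p\nabla g_q-g_q\nabla g_p)=g_q\,(f_N\phi_p)-g_p\,(f_N\phi_q).$$
Here $g_p\to e^{-\lambda_p/2}\phi_p$ strongly in $L^2$ and weakly in $H^1$, and $f_N\to f$ in operator norm. The limit is (7). ∎

### 2.3 Calculus with a degenerate weight

For $\theta\in L^2(n\,dx)$, define the distribution
$$\mathsf d_n\theta=\nabla(n\theta)-\theta\nabla n,$$
which formally equals $n\nabla\theta$. Let $\beta_R(s)=R\arctan(s/R)$.

**Lemma 3.**

(a) Let $e$ be bounded, scalar or $\mathfrak h$-valued, with $ue\in H^1$. Its mollifications $e_\delta=\eta_\delta*e$ satisfy $u\nabla e_\delta\to\nabla(ue)-e\nabla u$ in $L^2$.

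(b) If $\mathsf d_n\theta\in L^1$, then $\mathsf d_n\beta_R(\theta)=\beta_R'(\theta)\,\mathsf d_n\theta$.

(c) If $\theta$ is bounded and $\mathsf d_n\theta=nv$ with $v\in L^2(n\,dx)$, then $\nabla\theta_\delta\to v$ in $L^2(n\,dx)$. In particular $\theta\in H^1(n)$.

*Proof.* Part (a) is the commutator lemma of Friedrichs and DiPerna–Lions [DL]. The difference $u\nabla e_\delta-\eta_\delta*(\nabla(ue)-e\nabla u)$ equals
$$\int\big(u(x)-u(z)\big)e(z)\nabla\eta_\delta(x-z)\,dz+\eta_\delta*(e\nabla u).$$
This expression is linear in $u\in H^1$, has norm at most $C\|e\|_\infty\|\nabla u\|$, and tends to zero for smooth $u$. The claim follows by density.

For (b), note that $n\theta\in W^{1,1}$. Apply the chain rule to $(n+\delta)\beta_R\big(n\theta/(n+\delta)\big)$ and let $\delta\to0$. Dominated convergence applies because $\beta_R$, $\beta_R'$ and $s\beta_R'(s)$ are bounded.

For (c), the gradient of $n\theta/\sqrt{n+\delta}$ is dominated by $C|\nabla u|+u|v|$ and tends to $\theta\nabla u+uv$. Thus $u\theta\in H^1$ with this gradient, and (a) applies. ∎

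## 3. Compactness

For $\Psi\in H^1$ with $|\Psi|=u$, define the tangential gradient
$$\mathsf T\Psi=\nabla\Psi-\frac\Psi u\nabla u.$$
Then $\operatorname{Re}\langle\Psi,\mathsf T\Psi\rangle=0$ and $|\nabla\Psi|^2=|\nabla u|^2+|\mathsf T\Psi|^2$.

**Proposition 4.** Let $\varrho_k=\Psi_k^2$ be states with bounded kinetic energy, whose densities $n_k=u_k^2$ converge to $n$ in $L^1$.

(a) If $\varrho_k\to\varrho$ in trace norm, then $\Gamma(\varrho)\le\liminf\Gamma(\varrho_k)$.

(b) If $\Gamma(\varrho_k)\to0$, then $\Psi_k\to\psi$ and $\mathsf T\Psi_k\to\mathsf T\psi$ strongly in $L^2$.

In particular, $n\mapsto M[n]$ is continuous from $L^1$ to the trace class on bounded subsets of $\mathcal N$.

*Proof.* Put $\Theta(\varrho)=\|\mathsf T\sqrt\varrho\|^2+\operatorname{Tr}\varrho\log\varrho$, so that $\Gamma(\varrho)=\Theta(\varrho)-\Theta(M[n_\varrho])$.

Suppose $\Psi_k\to\Psi$ in $L^2$. Along a subsequence, $\Psi_k/u_k\to\Psi/u$ boundedly and a.e. on $O$. Since $\nabla\Psi_k$ and $\nabla u_k$ converge weakly,
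$$1_O\mathsf T\Psi_k\rightharpoonup\mathsf T\Psi,\qquad\text{hence}\qquad\Theta(\varrho)\le\liminf\Theta(\varrho_k).\tag{8}$$

We next show that
$$\limsup\Theta(M[n_k])\le\Theta(M[n]).\tag{9}$$
Let $e=\psi/u$ and $0<\tau<1$. Consider the smooth unit vector field
$$\tilde e=\Big(\tau e_\delta,\sqrt{1-\tau^2|e_\delta|^2}\Big):\Omega\to\mathfrak h\oplus\mathbb C.$$
The state $\sigma_k=(u_k\tilde e)(u_k\tilde e)^*$ has density $n_k$. Therefore
$$\Theta(M[n_k])\le\int n_k|\nabla\tilde e|^2+\operatorname{Tr}\sigma_k\log\sigma_k.$$
Let $k\to\infty$, then $\delta\to0$, then $\tau\to1$. In the second limit, $\int n|\nabla\tilde e|^2\to\tau^2\|\mathsf T\psi\|^2$, by Lemma 3(a) and $\langle e,\mathsf T\psi\rangle=0$. In each limit the states converge with bounded kinetic energy, so their entropies converge. The final state is $M[n]$. This proves (9), and (a) follows.

In case (b), part (a) shows that $M[n]$ is the only limit point of $\varrho_k$. Then (9) gives $\limsup\|\mathsf T\Psi_k\|\le\|\mathsf T\psi\|$. Together with (8), this gives strong convergence. ∎

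Although $\nabla u_k$ may converge only weakly, the rescaled current passes to the limit. Below, real and imaginary parts are those of kernels.

**Proposition 5.** In the situation of Proposition 4(b), let $\varepsilon_k>0$ and suppose that, weakly in $L^2$,
$$b_k:=\frac{\operatorname{Im}\Psi_k}{\varepsilon_k}\rightharpoonup b,\qquad w_k:=\frac{j_{\varrho_k}}{\varepsilon_ku_k}\rightharpoonup w.$$
Then, in distributions,
$$\nabla\langle\psi,b\rangle-2\langle b,\nabla\psi\rangle=uw.\tag{10}$$

*Proof.* Let $a_k=\operatorname{Re}\Psi_k$ and $\theta_k=\langle a_k,b_k\rangle/n_k$. The identity $u_kw_k=\langle a_k,\nabla b_k\rangle-\langle b_k,\nabla a_k\rangle$ can be written as
$$\mathsf d_{n_k}\theta_k=u_kw_k+2\langle b_k,\operatorname{Re}\mathsf T\Psi_k\rangle.$$
By Lemma 3(b),
$$\nabla\big(n_k\beta_R(\theta_k)\big)=2u_k\beta_R(\theta_k)\nabla u_k+\beta_R'(\theta_k)\big(u_kw_k+2\langle b_k,\operatorname{Re}\mathsf T\Psi_k\rangle\big).\tag{11}$$
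Thus $n_k\arctan\theta_k$ is bounded in $W^{1,1}$. Along a subsequence, $\theta_k$ therefore converges a.e. on $O$ to some $\theta$.

Since $u_k|\theta_k|\le|b_k|$, Fatou's lemma gives $u\theta\in L^2$. Since $n_k\theta_k\rightharpoonup\langle\psi,b\rangle$ weakly in $L^1$, we have $n\theta=\langle\psi,b\rangle$.

The functions $u_k\beta_R(\theta_k)$, $u_k\beta_R'(\theta_k)$ and $\beta_R'(\theta_k)\mathsf T\Psi_k$ converge strongly in $L^2$. This also holds outside $O$, where $u_k$ and $\mathsf T\Psi_k$ tend to zero in $L^2$. Each term on the right of (11) is thus a product of a strongly and a weakly convergent factor. In the limit,
$$\mathsf d_n\beta_R(\theta)=\beta_R'(\theta)\big(uw+2\langle b,\mathsf T\psi\rangle\big).$$
Letting $R\to\infty$ gives
$$\mathsf d_n\big(\langle\psi,b\rangle/n\big)=uw+2\langle b,\mathsf T\psi\rangle,\tag{12}$$
which is equivalent to (10). ∎

## 4. The chemical potential and the second-order estimate

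The following inequality is known from the theory of the local equation [GST, JM].

**Lemma 6.** Let $0\le\phi\in H^2(\Omega)$ and $Q=1_{\{\phi>0\}}|\nabla\phi|^2/\phi$. Then $Q\in L^2$ and
$$3\|\Delta\phi\|^2+\|Q\|^2\le(d+2)I(\phi),\qquad I(\phi):=\int\Delta\phi\,(\Delta\phi+Q).$$

*Proof.* Let $\phi$ be smooth and positive. The identities $\int\nabla\cdot(Q\nabla\phi)=0$ and $\|\nabla^2\phi\|=\|\Delta\phi\|$ give
$$I(\phi)=\|\nabla^2\phi-\nabla\phi\otimes\nabla\phi/\phi\|^2\ge\tfrac1d\|\Delta\phi-Q\|^2.$$
Also $2I(\phi)+\|\Delta\phi-Q\|^2=3\|\Delta\phi\|^2+\|Q\|^2$. The claim follows in this case.

In general, apply this to $\eta_\delta*\phi+\delta$. The corresponding $Q_\delta$ are bounded in $L^2$ and converge a.e. on $\{\phi>0\}$. Since $\Delta\phi=0$ a.e. on $\{\phi=0\}$, the quantity $I$ passes to the limit. ∎

Call a real pair $(b,w)\in L^2(\Omega^2)\times L^2(\Omega)^d$ *admissible* for $n$ if it satisfies (10) and, as forms on smooth functions,
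$$[H,M]=-(b\psi+\psi b).\tag{13}$$

**Proposition 7.** A density $n\in\mathcal N$ has a chemical potential $B$ if and only if it has an admissible pair. In that case $([B,\psi],u\nabla B)$ is admissible, and every admissible pair has $uw=n\nabla B$. Moreover $(H+B)\psi=f$, and
$$\|\psi\|_{H^2}^2+\int nB^2\ \le\ C_1-C_2\int\nabla n\cdot\nabla B\ \le\ C\big(1+D(n)^{1/2}\big).\tag{14}$$
The constants are positive and uniform on bounded subsets of $\mathcal N$.

*Proof.* Suppose $B$ is a chemical potential. Then $B\psi\in L^2$, and the eigenvalue equations give $\psi\in H^2$ and $(H+B)\psi=f$. Hence $[H,M]=-[B,M]$, which is (13) for
$$b(x,y)=(B(x)-B(y))\psi(x,y).$$
In (10), the term $B(x)\psi$ contributes $\mathsf d_nB=n\nabla B$. The term $B(y)\psi$ contributes zero, as one sees by truncating $B$.

Conversely, let $(b,w)$ be admissible. Put $v=w/u$ and $s_p=e^{-\lambda_p/2}$.

*Step 1: the eigenvalue equations.* Let $\mathfrak q$ be the form of $H$. The operator $M$ maps $L^2$ into $H^1$, so (13) extends to $H^1$. For $\chi\in H^1$ it gives
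$$s_p^2\,|\mathfrak q(\chi,\phi_p)|\le|\mathfrak q(M\chi,\phi_p)|+C\|\chi\|\le C_p\|\chi\|.$$
Thus $\phi_p\in H^2$. Now (7) reads
$$\phi_p(\Delta+\lambda_q)\phi_q=\phi_q(\Delta+\lambda_p)\phi_p\quad\text{a.e.}$$
Since $O=\bigcup_p\{\phi_p\ne0\}$, there is a measurable real function $B$ on $O$ with $(H+B)\phi_p=\lambda_p\phi_p$ for all $p$. Outside $O$ both sides vanish. In particular $B\phi_p\in L^2$.

*Step 2: identification of $b$.* The matrix elements of (13) give
$$b_{qp}=(s_p-s_q)B_{qp},\qquad B_{qp}=\int B\phi_p\phi_q.$$
Consider the finite-rank kernel $\psi^\delta=\sum_p(s_p-\delta)_+\,\phi_p\otimes\phi_p$. The kernel $(B(x)-B(y))\psi^\delta$ lies in $L^2(O^2)$. Its matrix elements are bounded in modulus by $|b_{qp}|$ and converge to $b_{qp}$. By completeness of $(\phi_p)$, it converges to $b$ in $L^2(O^2)$. Hence
$$b=(B(x)-B(y))\psi\quad\text{on }O^2.$$

Along a subsequence and for a.e. $y$, it also follows that $B\psi^\delta(\cdot,y)\to B\psi(\cdot,y)$ in $L^2$. Since $(H+B)\psi^\delta\to f$ in $L^2(\Omega^2)$, we obtain, for a.e. $y$,
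$$\psi(\cdot,y)\in H^2,\qquad(H+B)\psi(\cdot,y)=f(\cdot,y).\tag{15}$$

*Step 3: the gradient of $B$.* Let $B_R=\beta_R(B)$ and $b_R=(B_R(x)-B_R(y))\psi$. On $O^2$, $b_R\to b$ pointwise, dominated by $b$. The bounded function
$$\kappa_R(x)=\frac1{n(x)}\int B_R(y)\psi(x,y)^2\,dy=B_R(x)-\frac{\langle\psi,b_R\rangle}{n}$$
satisfies $\mathsf d_n\kappa_R=-2\langle b_R,\mathsf T\psi\rangle$, because $\langle\psi,\mathsf T\psi\rangle=0$.

Put $\theta_R=\kappa_R+\langle\psi,b\rangle/n$. Then $\theta_R\to B$ a.e. on $O$, and by (12),
$$\mathsf d_n\theta_R=nv+2\langle b-b_R,\mathsf T\psi\rangle\to nv\quad\text{in }L^1.$$
Apply Lemma 3(b) to $\theta_R$ and let $R\to\infty$. For every $L$,
$$\mathsf d_nB_L=\beta_L'(B)\,nv.\tag{16}$$

*Step 4: the estimate.* By (16) and Lemma 3(c), there are uniformly bounded smooth $\zeta_k\to B_L$ a.e. on $O$ with
$$\iint\psi^2\,|\nabla\zeta_k-\beta_L'(B)v|^2\,dx\,dy\to0.$$
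Along a subsequence, the inner integral tends to zero for a.e. $y$. Fix $y$ such that this holds for all integers $L$, and such that (15) holds.

The function $\phi=\psi(\cdot,y)$ is nonnegative and in $H^2$, and $\Delta(\phi^2)=2\phi(\Delta\phi+Q)$. Multiply this identity by $\zeta_k$ and integrate by parts. Let $k\to\infty$ and then $L\to\infty$. Since $B\phi$ and $v\phi$ are in $L^2$,
$$\int B\phi\,(\Delta\phi+Q)=-\int\phi\nabla\phi\cdot v.$$
By (15), $\Delta\phi=B\phi-h$, where $h=(f-V[n]\psi)(\cdot,y)$. Therefore
$$I(\phi)=-\int\phi\nabla\phi\cdot v-\int h(\Delta\phi+Q).$$
Lemma 6 and Young's inequality give $I(\phi)\le-\int\nabla(\phi^2)\cdot v+C_d\|h\|^2$. Integrating in $y$,
$$\frac3{d+2}\|\Delta\psi\|^2\le-\int\nabla n\cdot v+C_d\|f-V[n]\psi\|^2.$$

Thus $\psi\in H^2$ and $B\psi=f-H\psi\in L^2$, which means that $B\in L^2(n\,dx)$. Letting $L\to\infty$ in (16) shows that $B\in H^1(n)$ with $\nabla B=v$. This proves the first inequality in (14). The second is Cauchy–Schwarz. ∎

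## 5. Proof of Theorem A

### 5.1 Existence

Fix $\varepsilon$ and a time step $\tau<2\varepsilon^2$. Given a state $\varrho_k$ and a real $m\in L^r$, set
$$\mathsf U_m=e^{-i\tau(-\Delta+V[m])/2\varepsilon},\qquad\sigma_m=\mathsf U_m\varrho_k\mathsf U_m^*.$$
Conservation of energy gives $K(\sigma_m)\le K(\varrho_k)+2\|V[m]\|_\infty$. So $m\mapsto n_{\sigma_m}$ is continuous and compact on $L^r$. It preserves a large ball. This is clear for $r=1$, and for $r=2$ it follows from
$$\|n_\sigma\|\le C(1+K(\sigma))^{3/4}\qquad(d\le3).\tag{17}$$
Schauder's theorem gives a fixed point $n_{k+1}$. Put $\tilde\varrho_{k+1}=\sigma_{n_{k+1}}$ and
$$\varrho_{k+1}=\tilde\varrho_{k+1}+\frac\tau{2\varepsilon^2}\big(M[n_{k+1}]-\tilde\varrho_{k+1}\big).$$

The unitary step conserves $F_0(\varrho)+\int V[n_{k+1}]n_\varrho$. Since $U$ is convex, this implies $F(\tilde\varrho_{k+1})\le F(\varrho_k)$. Convexity of $F$ then gives
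$$F(\varrho_{k+1})+\frac\tau{2\varepsilon^2}\Gamma(\tilde\varrho_{k+1})\le F(\varrho_k).$$

All iterates thus have bounded kinetic energy, and so lie in one compact set. During a unitary step the state moves by $O(\sqrt\tau)$ in trace norm. Matrix elements between smooth functions change by $O(\tau)$ per step. By Arzelà–Ascoli, the time interpolants of $\varrho_k$ and $\tilde\varrho_k$ converge along a subsequence $\tau\to0$, locally uniformly in trace norm, to one continuous curve $\varrho$.

By Proposition 4 the Maxwellians converge too, so $\varrho$ satisfies (BGK). Proposition 4(a) and Fatou's lemma give (1).

### 5.2 The limit $\varepsilon\to0$

Write $n_\varepsilon=u_\varepsilon^2$ for the density of $\varrho_\varepsilon$, and put $\Psi_\varepsilon=\sqrt{\varrho_\varepsilon}$ and $\psi_\varepsilon=\sqrt{M[n_\varepsilon]}$. By (1), the kinetic energies are bounded and $\int_0^\infty\Gamma(\varrho_\varepsilon)\le C\varepsilon^2$. By (6),
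$$g_\varepsilon=\frac{\Psi_\varepsilon-\psi_\varepsilon}\varepsilon\qquad\text{and}\qquad w_\varepsilon=\frac{j_{\varrho_\varepsilon}}{\varepsilon u_\varepsilon}$$
are bounded in $L^2(0,\infty;L^2)$. Along a subsequence they converge weakly to some $g$ and $w$. Since $\psi_\varepsilon$ is real,
$$b_\varepsilon:=\varepsilon^{-1}\operatorname{Im}\Psi_\varepsilon\rightharpoonup b:=\operatorname{Im}g.$$

Test (BGK) with Fourier truncations of a smooth multiplication operator. The truncation can be removed because $\Psi_\varepsilon\in H^1$. This gives
$$\partial_tn_\varepsilon+\nabla\cdot(u_\varepsilon w_\varepsilon)=0.$$
By Arzelà–Ascoli we may assume that $n_\varepsilon\to n$ in $C_{\rm loc}([0,\infty);L^r)$. Then $u_\varepsilon w_\varepsilon\rightharpoonup uw$ in $L^1_{\rm loc}$, and $\partial_tn+\nabla\cdot(uw)=0$.

We may also assume that $\Gamma(\varrho_\varepsilon(t))\to0$ for a.e. $t$. At these times, Proposition 4 shows that $\Psi_\varepsilon(t)$ and $\psi_\varepsilon(t)$ converge to $\psi(t)$. It remains to show that $(b(t),w(t))$ is admissible.

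*Proof of (13).* Equation (BGK) reads
$$2\varepsilon\partial_t\varrho_\varepsilon+i\big[-\Delta+V[n_\varepsilon],\varrho_\varepsilon\big]=-(g_\varepsilon\Psi_\varepsilon+\psi_\varepsilon g_\varepsilon).$$
In the limit, $i[H,M]=-(g\psi+\psi g)$ for a.e. $t$. The imaginary part is (13).

*Proof of (10).* Fix a smooth vector field $\alpha$ and define
$$L_t(b,w)=\int\Big(\langle\psi(t),b\rangle\nabla\cdot\alpha+2\langle b,\nabla\psi(t)\rangle\cdot\alpha+u(t)\,w\cdot\alpha\Big)dx.$$
These linear functionals on $L^2\times L^2$ are bounded uniformly in $t$. Let $z_\varepsilon=(b_\varepsilon,w_\varepsilon)$.

By Proposition 5, for a.e. $t$ the functional $L_t$ vanishes on every weak subsequential limit of $z_\varepsilon(t)$. Hence, for each $R$,
$$L_t(z_\varepsilon(t))\,1_{\{\|z_\varepsilon(t)\|\le R\}}\to0\quad\text{boundedly and a.e.}$$
The integral of $|L_t(z_\varepsilon(t))|$ over the remaining times is at most $C/R$. So $L_t(z_\varepsilon(t))\to0$ in $L^1_{\rm loc}$. Weak convergence of $z_\varepsilon$ now gives $L_t(b(t),w(t))=0$ for a.e. $t$. Using a countable dense set of fields $\alpha$ proves (10).

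By Proposition 7, $n(t)$ has a chemical potential for a.e. $t$, with $n\nabla B=uw$ and $D(n)\le\|w\|^2$. ∎

## 6. Proof of Theorem B

### 6.1 A logarithmic Sobolev inequality for quantum Maxwellians

**Proposition 8.** In every dimension, for all real $V\in L^\infty$ and smooth real $B$,
$$S(G_{V+B}|G_V)\le c_0\,e^{\operatorname{osc}V}\int n_{G_{V+B}}|\nabla B|^2,\qquad c_0=\frac14+\frac1{8\pi^2}<\frac13.$$

*Proof.* First let $V=0$, and write $n=u^2$ for the density of $G_B$. The state $G_0$ is diagonal in plane waves and has density one. So $\sigma=uG_0u$ has density $n$, and $K(\sigma)=K(G_0)+\|\nabla u\|^2$.

The state $\sigma$ has the same nonzero spectrum as $\sigma'=G_0^{1/2}nG_0^{1/2}$. The map $m\mapsto G_0^{1/2}mG_0^{1/2}$ is a channel from probability densities to density operators. Hence $S(\sigma'|G_0)\le\int n\log n$. Translation invariance gives $\operatorname{Tr}\sigma'\log G_0=\operatorname{Tr}G_0\log G_0$. Since $G_B=M[n]$, we conclude that
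$$S(G_B|G_0)\le F_0(\sigma)-F_0(G_0)\le\|\nabla u\|^2+\int n\log n\le c_0\int\frac{|\nabla n|^2}n.$$
The last step is the classical logarithmic Sobolev inequality on the torus, $\int u^2\log u^2\le\frac1{2\pi^2}\|\nabla u\|^2$ [BGL].

Translating the loops in the Feynman–Kac formula gives, under the probability measure $\nu_B/Z_B$,
$$\nabla\log n(x)=-\mathbb E\Big[\int_0^1\nabla B(\gamma_s)\,ds\ \Big|\ \gamma_0=x\Big].$$
Jensen's inequality and (3) yield $\int|\nabla n|^2/n\le\int n|\nabla B|^2$. This settles the case $V=0$.

For general $V$ we use the Holley–Stroock argument [HS] on loop space. Let $g=e^{-\int_0^1B(\gamma_s)ds}$. By (2) and (3),
$$Z_{V+B}\,S(G_{V+B}|G_V)=\inf_{c>0}\int\Big(g\log\frac gc-g+c\Big)d\nu_V.$$
The integrand is nonnegative, so the right side is at most $e^{-\inf V}Z_BS(G_B|G_0)$. Now apply the first case and the bound $Z_Bn_{G_B}\le e^{\sup V}Z_{V+B}\,n_{G_{V+B}}$, which follows from (3). ∎

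Convexity of $U$ and (2) give $\mathcal F[n]-\mathcal F[n_\infty]\le S(M[n]\,|\,G_{V[n]})$. For smooth $B$, the chemical potential of $n^B$ is $B$ plus a constant. Hence
$$3e^{-\operatorname{osc}V[n^B]}\big(\mathcal F[n^B]-\mathcal F[n_\infty]\big)\le D(n^B).\tag{18}$$

### 6.2 Galerkin approximation

We seek $B_N(t)\in\mathcal T_N$ such that $n_N=n^{B_N}$ satisfies
$$\int\dot n_N\varphi=\int n_N\nabla B_N\cdot\nabla\varphi\qquad\text{for all }\varphi\in\mathcal T_N.\tag{19}$$
We take $B_N(0)$ from Lemma 1 applied to $n_0$. By (5), this is a nondegenerate smooth ODE. Since $\mathcal F[n^B]=\Lambda(B)-\int Bn^B$,
$$\frac d{dt}\mathcal F[n_N]=-\int B_N\dot n_N=-D(n_N).\tag{20}$$
By Lemma 1, the solution is global. By (18), it satisfies the exponential estimate of Theorem B.

Equations (19) and (20) make each Fourier coefficient of $n_N$ equicontinuous in time. So a subsequence converges to some $n$ in $C_{\rm loc}([0,\infty);L^r)$. By Proposition 4, $\psi_N(t)\to\psi(t)$ in $L^2$ for every $t$. By (14), $\psi_N$ is bounded in $L^4_{\rm loc}([0,\infty);H^2)$. It therefore converges strongly in $L^2_{\rm loc}([0,\infty);H^1)$.

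The admissible pairs $([B_N,\psi_N],u_N\nabla B_N)$ are bounded in $L^2_{\rm loc}$, by (14) and (20). Relations (10) and (13) pass to their weak limit $(b,w)$. By Proposition 7, $uw=n\nabla B$ and $D(n)\le\|w\|^2$. Passing to the limit in (19) shows that $n$ is a weak solution.

Along a further subsequence, $\mathcal F[n_N(s)]\to\mathcal F[n(s)]$ for $s=0$ and for a.e. $s$. Both inequalities of Theorem B now follow by lower semicontinuity. ∎

## 7. Proof of Theorem C

Now $d\le3$. Suppose $A\in L^2$ ranges over a bounded subset of $L^2$, or of $H^{-1}$ when $d=1$. Sobolev inequalities give the standard uniform bounds
$$-\Delta+A\ge-\tfrac12\Delta-C,\qquad\|\phi_p\|_\infty\le C(1+|\lambda_p|),\qquad\sum_p(1+|\lambda_p|)^ke^{-\lambda_p/2}\le C_k\tag{21}$$
for the eigenpairs of $-\Delta+A$. In the $L^2$ case, the graph norm is also uniformly equivalent to the $H^2$ norm.

### 7.1 Uniqueness

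Let $n$ and $\bar n$ be weak solutions with the same initial value. We treat two cases together:

* (I) $\bar n$ is strong;
* (II) $d=1$ and $\inf\bar n>0$.

Put
$$\mathcal H=\int n\log\frac n{\bar n},\qquad\ell=\log\bar n,\qquad X=\|\psi\|_{H^2}+\|\bar\psi\|_{H^2}.$$
By (14), $X^4$ is locally integrable in time. The function $\mathcal H$ is absolutely continuous, with
$$\mathcal H'=\int(\nabla n-n\nabla\ell)\cdot\nabla(B-\bar B).\tag{22}$$

To justify (22), convolve both continuity equations with the heat kernel, and write $J=n\nabla B$. By Jensen's inequality and Fatou's lemma, $J_\delta/\sqrt{n_\delta}$ and $\nabla n_\delta/\sqrt{n_\delta}$ converge strongly in $L^2_{t,x}$. The remaining terms are $J\cdot\nabla\ell$ and $\bar J\cdot\nabla(n/\bar n)$. They pass to the limit by Hölder's inequality, since locally in time:

* $\bar J$ and $\nabla n$ lie in $L^2_{t,x}$;
* in case (I), $J\in L^2_tL^{3/2}_x$, $n\in L^\infty_tL^3_x$ and $\nabla\ell\in L^\infty_tL^6_x$;
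* in case (II), $J\in L^2_{t,x}$, $n$ is bounded and $\nabla\ell\in L^\infty_tL^2_x$.

By Gronwall's lemma, it suffices to find $\delta>0$ such that
$$\mathcal H'\le CX^4\mathcal H\quad\text{for a.e. }t\text{ with }\mathcal H(t)\le\delta.\tag{23}$$

*Reduction to positive densities.* In case (I), $\|\bar\psi\|_{H^2}$ and $\|\nabla\bar B\|$ are bounded. Also $\|u\|_\infty+\|\nabla u\|_{L^3}\le CX^{1/2}$ and $\|uB\|\le CX$. Hence
$$\Big|\int n\nabla\ell\cdot\nabla B\Big|=\Big|\int uB\,(2\nabla u\cdot\nabla\ell+u\Delta\ell)\Big|\le CX^{3/2}.$$
The terms of (22) containing $\nabla\bar B$ are $O(X^{1/2})$. So (14) gives $\mathcal H'\le-cX^2+CX^{3/2}$, which is negative for large $X$. In case (I) we may therefore assume $X\le C$.

In both cases, Pinsker's inequality and interpolation now give $c\le n,\bar n\le C$ when $\delta$ is small. Let $A=V[n]+B$ and $\bar A=V[\bar n]+\bar B$. From $(-\Delta+A)\psi=f$ we get
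$$\tfrac12\Delta n=nA+|\nabla\psi|^2-\langle\psi,f\rangle.\tag{24}$$
In case (I), $A$ and $\bar A$ are bounded in $L^2$. In case (II), (24) bounds them in $H^{-1}$. So (21) applies in both cases.

*Spectral comparison.* Let $a=A-\bar A$, $\xi=n-\bar n$ and $\chi=\psi-\bar\psi$. Put
$$a_{pq}=\int a\phi_p\bar\phi_q=(\lambda_p-\bar\lambda_q)\int\phi_p\bar\phi_q,\qquad\omega_{pq}=\omega(\lambda_p,\bar\lambda_q),\qquad m_{pq}=\min(\lambda_p,\bar\lambda_q).$$
Expanding in the two eigenbases gives
$$\sum\omega_{pq}a_{pq}^2=-\int a\xi\le\|a\|\|\xi\|.$$
Summing first over the index of the larger eigenvalue and using (21) gives
$$\sum(1+m_{pq}^2)^2\omega_{pq}a_{pq}^2\le C\|a\|^2.$$

The matrix elements of $\chi$ and $f-\bar f$ are $a_{pq}$ times divided differences of $e^{-\lambda/2}$ and $\lambda e^{-\lambda/2}$. The squares of these divided differences are at most $C\omega_{pq}$ and $C(1+m_{pq}^2)\omega_{pq}$ respectively. With $Y=\|a\|^{3/4}\|\xi\|^{1/4}$, Cauchy–Schwarz gives
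$$\|\chi\|^2\le C\|a\|\|\xi\|,\qquad\|f-\bar f\|\le CY.$$
Since $\|\xi\|\le C\|\chi\|$, it follows that $\|\xi\|\le C\|a\|$. The right side of
$$(-\Delta+A)\chi=f-\bar f-a\bar\psi$$
thus has norm at most $C\|a\|$. Hence $\|\chi\|_{H^1}\le CY$. In case (I), also $\|\chi\|_{H^2}\le C\|a\|$.

*Conclusion.* By (24), $\nabla\cdot(\nabla n-n\nabla\ell)=2na+\mathcal E$, where
$$\mathcal E=2\xi\bar A+2\big(|\nabla\psi|^2-|\nabla\bar\psi|^2\big)-2\big(\langle\psi,f\rangle-\langle\bar\psi,\bar f\rangle\big)-\nabla\cdot(\xi\nabla\ell).$$
In case (I),
$$\|\mathcal E\|\le C\big(\|\chi\|_{W^{1,4}}+Y\big)\le CY^{1/4}\|a\|^{3/4}.$$
In case (II), we use
$$\|\nabla\psi\|_\infty+\|\nabla\bar\psi\|_\infty\le CX^{1/2},\qquad\|\bar A\|+\|\Delta\ell\|\le CX,\qquad\|\xi\|_\infty^2\le C\|\xi\|Y,$$
which give $\|\mathcal E\|\le C(X^{1/2}Y+X^{3/2}\|\xi\|)$.

In both cases, $\|\mathcal E\|\le\eta\|a\|+C_\eta X^2\|\xi\|$ for every $\eta>0$. Taking $\eta$ small,
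$$\mathcal H'=-\int(a-W\xi)(2na+\mathcal E)\le CX^4\|\xi\|^2\le CX^4\mathcal H.$$
This is (23), and part 1 follows.

### 7.2 Strong solutions

Let $B_0\in H^1$ be the chemical potential of $n_0$. Solve (19) with $B_N(0)=P_NB_0$.

The state $M[n_0]$ minimizes $F(\varrho)+\int B_0n_\varrho$. By (17) and compactness, the minimizers $\varrho^{P_NB_0}$ converge to it, together with their free energies. By (14),
$$D(n_N(0))\le\|n_N(0)\|_\infty\|\nabla B_0\|^2\le C\big(1+D(n_N(0))^{1/2}\big).$$
So $n_N(0)$ is bounded in $H^2$ and converges uniformly, and $D(n_N(0))\to D(n_0)$. The compactness argument of §6.2 applies to these approximations.

Drop the index $N$. We claim that
$$\frac d{dt}D\le C D\qquad\text{as long as }n\ge c\text{ and }D\le L,\tag{25}$$
where $C$ depends on $c$, $L$ and the energy bound, but not on $N$.

In this regime, (14) bounds $n$ in $H^2$, and bounds $A=V[n]+B$ in $L^2$ up to an additive constant. For $\lambda_p\le\lambda_q$ we have $\omega(\lambda_p,\lambda_q)\le Ce^{-\lambda_p/2}/(\lambda_q+C)$. So (4) and (21) give
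$$\int\zeta\,\mathsf C_A\zeta\le C\sum_pe^{-\lambda_p/2}\|\zeta\phi_p\|_{H^{-1}}^2\le C\|\zeta\|_{L^{6/5}}^2.$$
Put $z^2=\int\dot A\,\mathsf C_A\dot A$. By (5) and duality, $\|\dot n\|_{L^6}\le Cz$ and $\int\dot n\dot B\le-z^2$.

Testing (19) with $\Delta B$ gives $c\|\Delta B\|\le\|\dot n\|+\|\nabla n\|_{L^6}\|\nabla B\|_{L^3}$. By interpolation, $\|\Delta B\|\le C(z+D^{1/2})$. Testing (19) with $\dot B$ then gives
$$\dot D=2\int\dot n\dot B+\int\dot n|\nabla B|^2\le-2z^2+Cz\|\nabla B\|_{L^{12/5}}^2\le-2z^2+CzD^{3/4}(z+D^{1/2})^{1/2}.$$
The right side is at most $C(D^2+D^3)$, which proves (25).

*Local existence.* Take $c=\frac12\min n_0$ and $L=D(n_0)+1$. Let $t_N$ be the first time at which $\min n_N=c$ or $D(n_N)=L$. Suppose $t_N\to0$ along a subsequence. Then $D(n_N(t_N))<L$ for large $N$, by (25). Also $n_N(t_N)\to n_0$ uniformly, by equicontinuity and the $H^2$ bound. This is a contradiction. So $\liminf t_N>0$, and the limit solution is strong on a nontrivial interval.

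*Global existence.* Take $c=\frac12\min n_\infty$ and $L=1$. By (14) and compactness, for small $\delta>0$,
$$\mathcal F[n]-\mathcal F[n_\infty]\le\delta\ \text{ and }\ D(n)\le1\quad\Longrightarrow\quad \min n>c.\tag{26}$$
Suppose $D(n_0)<\frac12$ and $\mathcal F[n_0]-\mathcal F[n_\infty]<\delta$. For large $N$, (20) and (25) give $D(n_N(t))\le\frac12+C\delta$ up to time $t_N$. For small $\delta$ this forces $t_N=\infty$. Part 2 follows.

### 7.3 Eventual regularity

**Lemma 9.** If $D(n)=0$, then $n=n_\infty$.

*Proof.* Since $\psi\ge0$, the operator $M$ has a top eigenfunction $\phi\ge0$, with eigenvalue $e^{-\lambda}$. It lies in $H^2$ and satisfies $\phi\le Cu$.

Let $0\le\beta\in C_c^\infty(\mathbb R)$ and $g=\beta(B)\phi$. Approximating $B$ in $H^1(n)$ and using $\nabla B=0$, we find that $g\in H^1$ and $\nabla g=\beta(B)\nabla\phi$.

Test $(H+B-\lambda)\phi=0$ with $\varphi g/(\phi+\delta)$, where $\varphi$ is smooth. The term in which the derivative falls on $g/(\phi+\delta)$ is bounded by
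$$C\int Q\,\frac{\delta\phi}{(\phi+\delta)^2}.$$
It tends to zero by Lemma 6 and dominated convergence. Hence $(H+B-\lambda)g=0$.

Since $B$ is bounded where $g\ne0$, Harnack's inequality shows that $g$ is either zero or positive everywhere. As $\beta$ is arbitrary, $\phi>0$ a.e. and $B$ is constant. Thus $M=G_{V[n]}$, which characterizes the minimizer of $F$. ∎

Let $n$ be any global weak solution. Choose $t_k\to\infty$ with $D(n(t_k))\to0$. By (14) and Proposition 4, along a subsequence $n(t_k)\to n_*$ and $\psi(t_k)\to\psi_*$ strongly in $H^1$.

The admissible pairs $([B,\psi],u\nabla B)(t_k)$ have a weak limit $(b,0)$, which is admissible for $n_*$. So $D(n_*)=0$ by Proposition 7, and $n_*=n_\infty$ by Lemma 9. Hence $\mathcal F[n(t_k)]\to\mathcal F[n_\infty]$.

By (26) and part 2, for large $k$ a global strong solution starts from $n(t_k)$. By part 1, it coincides both with $n$ and with the exponentially converging solution of Theorem B. This proves part 3. ∎
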